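# Three diagonals make a chain: a short proof for counting linear extensions in dimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozma proved that the linear extensions of an $n$-element two-dimensional poset can be counted in time $O(1.8172^n)$. We give a short proof from first principles. Once interchangeable elements are put in a fixed order, any three consecutive diagonals of the poset's $n\times n$ diagram form a chain. The textbook dynamic program therefore has only $O(6^{n/3})$ states. Two short supplements show that the same algorithm in fact runs in time $O(1.7321^n)$, and that the jump number of an arbitrary poset can be computed in time $O(1.802^n)$.

## 1. Introduction

Let $P=(X,\prec)$ be a poset with $n\ge1$ elements, given by its order relation. A *linear extension* is a listing of $X$ in which $x$ comes before $y$ whenever $x\prec y$. We write $e(P)$ for the number of linear extensions. A *downset* is a set $I\subseteq X$ such that $x\prec y\in I$ implies $x\in I$. The poset is *two-dimensional* if there are bijections $p,q:X\to\{1,\dots,n\}$ such that

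$$x\prec y\iff p(x)<p(y)\ \text{ and }\ q(x)<q(y).$$

Computing $e(P)$ is #P-complete [2], even for two-dimensional posets [4]. Our subject is the main theorem of [6].

**Theorem 1 (Kozma).** *The number of linear extensions of an $n$-element two-dimensional poset can be computed in time $O(1.8172^n)$.*

### Known proofs

We know of two proofs.

- **Kozma [6]** takes a maximum matching in the comparability graph and normalizes it by an exchange argument. He enlarges its edges to triplets and quartets in two more rounds of matching, and bounds the number of neighborhood types among the remaining elements. The constant comes from a three-variable optimization in two cases, carried out by computer. The conference version gives $O(1.8286^n)$, and the updated preprint gives Theorem 1.

- **Oka [9]** proves the bound $O(1.791^n)$ for all posets. This implies Theorem 1 and is the best previous bound we know in dimension two. He guesses the first successor of each element of an antichain, bounds the number of guesses by a uniqueness lemma, and runs a new dynamic program for each guess. A minimum-cut decomposition and a partition into stars complete the proof. His shorter argument, without these last two steps, gives base $1.89$, which does not imply Theorem 1.

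### What is new

Section 2 is a complete proof of Theorem 1. Its new ingredient is an explicit partition into about $2n/3$ chains, verified by one inequality. This replaces the matchings, neighborhood lemmas, case distinctions and numerical optimization of [6]. The proof invokes no outside theorem.

The other ingredients are known, and we prove them again. The dynamic program is classical [3]. Kozma already turns interchangeable elements into chains, within one selected antichain. Bounding downsets by a chain partition is standard, and the elementary inequality in Step 4 also appears in [9].

We add two results that the proof of Theorem 1 does not need. The first is a sharper analysis of the same algorithm.

**Theorem 2.** *On two-dimensional posets, the algorithm of Section 2 has at most $2\cdot3^{(n-1)/2}$ states, and so runs in time $O(1.7321^n)$. The bound on the number of states is attained for every odd $n$.*

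This improves on Oka's bound in dimension two, but says nothing about general posets.

The second result concerns the other theorem of [6]. The *jump number* of $P$ is the least number of consecutive incomparable pairs in a linear extension. Kratsch and Kratsch [8] computed it in time $O(1.8638^n)$. Kozma [6] obtained $O(1.824^n)$, which is still the best bound reported in [7].

**Theorem 3.** *The jump number of any $n$-element poset can be computed in time $O(1.802^n)$.*

Both algorithms are deterministic and, like those of [6] and [9], use exponential space.

## 2. Proof of Theorem 1

Steps 1 and 2 are the algorithm. Steps 3 and 4 bound its running time. The coordinates $p,q$ appear only in the analysis and need not be computed.

**Step 1: order the twins.** Call two elements *twins* if they have the same elements strictly below them and the same elements strictly above them. This is an equivalence relation, and its classes are antichains. Choose a linear order on each class, and add these relations to $P$ to obtain $P'$.

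The relation $P'$ is a partial order. Indeed, two added relations compose to an added relation, and an added relation composed with an original one gives an original one, by the definition of twins.

Permuting twins preserves $\prec$. Hence the linear extensions of $P$ are obtained, each exactly once, by taking a linear extension of $P'$ and permuting the elements within each twin class. Thus

$$e(P)=e(P')\prod_{\text{twin classes }T}|T|!\,.$$

**Step 2: run the usual dynamic program.** For a downset $I$ of $P'$, let $F(I)$ be the number of linear extensions of $P'$ restricted to $I$. Choosing the last element gives

$$F(\varnothing)=1,\qquad F(I)=\sum_{x\text{ maximal in }I}F(I\setminus\{x\})\quad(I\ne\varnothing),$$

where maximality refers to $P'$. Compute $e(P')=F(X)$ recursively, storing computed values in a balanced search tree. Only downsets occur as arguments, and all values are at most $n!$. The total time is therefore at most a polynomial in $n$ times the number of downsets of $P'$.

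**Step 3: three consecutive diagonals form a chain.** The *diagonal* of $x$ is $d(x)=p(x)-q(x)$. We claim that

$$\text{distinct }x,y\text{ with }|d(x)-d(y)|\le2\text{ are comparable in }P'.$$

This is clear if $x$ and $y$ are comparable in $P$. Otherwise we may assume $p(x)>p(y)$ and $q(x)<q(y)$. Then

$$2\ \ge\ d(x)-d(y)\ =\ \bigl(p(x)-p(y)\bigr)+\bigl(q(y)-q(x)\bigr).$$

Both summands are positive integers, so both equal $1$. No third element lies between $x$ and $y$ in either coordinate. So $x$ and $y$ are twins, and hence comparable in $P'$.

**Step 4: count the downsets.** The values of $d$ lie among the $2n-1$ integers from $1-n$ to $n-1$. Cut this range into

$$k=\left\lceil\frac{2n-1}{3}\right\rceil\le\frac{2n+1}{3}$$

blocks of at most three consecutive integers. By Step 3, this partitions $P'$ into $k$ chains, some possibly empty. Let their sizes be $c_1,\dots,c_k$, which sum to $n$.

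Every integer $c\ge0$ satisfies $c+1\le\frac43\left(\frac32\right)^c$. This holds for $c=0$ and $c=1$, and from then on the left side grows by a factor of at most $\frac32$ per step.

A downset meets each chain in an initial segment. So the number of downsets of $P'$ is at most

$$\prod_{j=1}^k(c_j+1)\ \le\ \left(\frac43\right)^{(2n+1)/3}\left(\frac32\right)^n\ =\ \left(\frac43\right)^{1/3}6^{n/3}.$$

Since $6<1.8172^3$, the polynomial factor from Step 2 is absorbed, and the running time is $O(1.8172^n)$. ∎

## 3. A sharp analysis: proof of Theorem 2

This section uses Hall's theorem [5]: *a finite family of finite sets has a system of distinct representatives if, for every $t$, any $t$ of the sets have at least $t$ elements in their union.*

We partition $P'$ into small stars. The interval property below and the idea of enlarging matched edges come from [6]. Star partitions are used in [9], and their existence is characterized in [1]. The new point is that, once all twins are ordered, the interval property implies Hall's condition, so at most one element is left over.

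**The unmatched elements.** Let $M$ be a maximum matching in the comparability graph of $P'$, that is, a largest collection of disjoint comparable pairs. The unmatched elements form an antichain $A$ of $P'$. So $A$ is an antichain of $P$ containing no two twins.

For $a\in A$, let $N(a)$ be the set of other elements comparable with $a$ in $P$. No element is above one member of $A$ and below another. Hence two members of $A$ with the same set $N(\cdot)$ would be twins, so the sets $N(a)$ are distinct. In particular, at most one $a\in A$ has $N(a)=\varnothing$. If there is such an element, remove it from $A$ and set it aside.

**Hall's condition.** Take distinct $a_1,\dots,a_t\in A$, listed by increasing $p$ and hence by decreasing $q$. For $z\in X$, each of the sets $\{i:a_i\prec z\}$ and $\{i:z\prec a_i\}$ is the intersection of a prefix and a suffix of $1,\dots,t$. At least one of the two sets is empty. So $\{i:z\in N(a_i)\}$ is an interval.

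Now follow the sequence

$$\varnothing,\ N(a_1),\ N(a_2),\ \dots,\ N(a_t).$$

The set changes at each of the $t$ steps, while each element enters at most once and leaves at most once. Therefore

$$t\le2\,|N(a_1)\cup\dots\cup N(a_t)|.$$

Apply Hall's theorem to the sets $N(a)\times\{1,2\}$ for $a\in A$. It gives a map $f$ on $A$, with $f(a)\in N(a)$, that takes each value at most twice.

**The stars.** Since $A$ is an antichain, every $f(a)$ is an end of an edge of $M$. Form a block from each edge of $M$ together with the elements that $f$ sends to its ends. These blocks partition $X$, apart from the element possibly set aside.

The map $f$ cannot hit both ends of an edge $xy\in M$. If $f(a)=x$ and $f(b)=y$, then replacing $xy$ by $ax$ and $by$ would enlarge $M$. So each block consists of a center and $r\in\{1,2,3\}$ other elements, all comparable with the center in $P'$.

An antichain of $P'$ meets such a block either in the center alone or in a subset of the other elements. The number of possibilities is at most

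$$2^r+1\le3^{(r+1)/2}\qquad(r=1,2,3),$$

which is a factor of at most $\sqrt3$ per element. The element set aside, if any, contributes a factor of $2$. Hence $P'$ has at most $2\cdot3^{(n-1)/2}$ antichains. A downset is determined by its antichain of maximal elements, so the same bound holds for the states of Step 2. The time bound follows from $\sqrt3<1.7321$.

**Sharpness.** For odd $n$, take $(n-1)/2$ disjoint two-element chains and one isolated element. This poset is two-dimensional: in order of increasing $p$, give $q$ the values $n-1,n,n-3,n-2,\dots,1$. It has no two twins, and it has exactly $2\cdot3^{(n-1)/2}$ downsets, all of which the recursion visits. ∎

## 4. The jump number: proof of Theorem 3

Now let $P$ be an arbitrary poset. A *bump* in a linear extension is a consecutive comparable pair. For $Y\subseteq X$, let $b(Y)$ be the largest number of bumps in a linear extension of the subposet $Y$. The jump number is $n-1-b(X)$.

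As in [6, 8], we exploit the fact that elements outside all bumps need not be tracked. Here a single recurrence skips them, and a matching appears only in the analysis.

**The recurrence.** Write $D(y)=\{z\in X:z\preceq y\}$ and $[x,y]_Y=\{z\in Y:x\preceq z\preceq y\}$. We claim that

$$b(Y)=\max_{\substack{x\prec y\text{ in }Y\\ [x,y]_Y\text{ is a chain}}}\Bigl(\bigl|[x,y]_Y\bigr|-1+b\bigl(Y\setminus D(y)\bigr)\Bigr),\tag{1}$$

where an empty maximum is $0$.

For "$\ge$", first list $(Y\cap D(y))\setminus[x,y]_Y$ in any valid order. Then list the chain $[x,y]_Y$, and then an optimal extension of $Y\setminus D(y)$. The first part is a downset of $Y$, and so is the union of the first two parts. The result is therefore a linear extension of $Y$ with at least the stated number of bumps.

For "$\le$", we may assume $b(Y)>0$. Take an optimal extension, and let its first maximal run of consecutive bumps go from $x$ to $y$. The elements of this run form a chain. This chain equals $[x,y]_Y$, because every element of that interval must be listed between $x$ and $y$. All other bumps lie in the suffix after $y$, which is disjoint from $D(y)$. They survive the deletion of $D(y)$, so there are at most $b(Y\setminus D(y))$ of them. This proves (1).

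**The number of states.** Evaluate (1) recursively from $Y=X$, storing computed values. Each state takes polynomial time. Let $m$ be the size of a maximum matching in the comparability graph of $P$.

A state reached by successively choosing the pairs $(x_1,y_1),\dots,(x_k,y_k)$ has the form

$$X\setminus\bigl(D(y_1)\cup\dots\cup D(y_k)\bigr).$$

Each step deletes its own pair, so the pairs are disjoint and $k\le m$. The state is determined by the maximal elements among $y_1,\dots,y_k$. These form an antichain of size at most $m$.

An antichain contains at most one end of each edge of a fixed maximum matching. So for $0<t\le1$, the number of states is at most

$$\sum_{\text{antichains }S}t^{|S|-m}\ \le\ t^{-m}(1+2t)^m(1+t)^{n-2m}\ =\ (1+t)^n\left(\frac{1+2t}{t(1+t)^2}\right)^m.$$

The polynomial $t(1+t)^2-(1+2t)=t^3+2t^2-t-1$ is negative at $0.8$ and positive at $0.802$. Choose $t$ to be a root between these values. Then there are at most $(1+t)^n$ states, with $1+t<1.802$, and the running time is $O(1.802^n)$. Recording the maximizing pairs in (1) also yields an optimal linear extension. ∎
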